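# Duality for dynamical Poisson groupoids over an arbitrary base

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Parmentier proved that the dual of a dynamical Poisson groupoid over a contractible base is a trivial Lie groupoid receiving a Poisson morphism from the Hamiltonian unit. We extend this theorem to every connected base. The dual always exists and immerses, as a Poisson groupoid, in an explicit coboundary dynamical groupoid. It is the gauge groupoid of a principal bundle which need not be trivial, and we determine exactly which bundles occur, up to homotopy equivalence. We also give a necessary and sufficient condition for the dual to be dynamical when the base deforms equivariantly into a simply connected coadjoint orbit. For a toral subalgebra of a reductive Lie algebra, the dual is shown to be dynamical if and only if the base is simply connected.

## 1. Introduction.

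Etingof and Varchenko [EV] interpreted Felder's classical dynamical Yang-Baxter equation (CDYBE) [F] in terms of Poisson groupoids. Given Lie algebras $\mathfrak h\subset\mathfrak g$ and an invariant open set $U\subset\mathfrak h^*$, an equivariant solution defines a multiplicative Poisson bracket on the trivial groupoid $X=U\times G\times U$. This groupoid receives a Poisson morphism from the Hamiltonian unit $H\times U\subset T^*H$. Allowing a group cocycle on $G$ in the bracket gives the class of dynamical Poisson groupoids. For $\mathfrak h=0$ these are the Poisson Lie groups of Drinfeld [D], so one would like to describe their duals in the sense of Weinstein [W].

The basic result is due to Li and Parmentier [LP, Thm. 3.2.4]. If $U$ is contractible, the dual $X^*$ is a trivial groupoid $U\times G'\times U$ which again receives a Poisson morphism from the Hamiltonian unit. Their proof uses an abstract trivialization, and it leaves the Poisson bracket of $X^*$ implicit. For a family of $r$-matrices from [EV], on a simple Lie algebra with $\mathfrak h$ a Cartan subalgebra, they also show by computation that $X^*$ is dynamical over simply connected bases [LP, Thm. 4.5].

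Parmentier and Pujol [PP] subsequently attached a Lie quasi-bialgebra to $X$ and identified $Lie(G')$ with a Lagrangian subalgebra of its double $\mathfrak d$. For contractible $U$ containing $0$, Pujol [P] characterized the groupoids with dynamical dual by the existence of a reductive decomposition $\mathfrak g=\mathfrak h\oplus\mathfrak m$. He works with a canonical solution, to which the others are formally gauge equivalent, and leaves aside the case $0\notin U$. In another direction, Liu and Xu [LX] described dynamical $r$-matrices by Dirac structures. Álvarez [A1] constructed symplectic double groupoids from transitive Courant algebroids with integrable Atiyah algebroid. In the recent paper [A2] he uses a morphism from the dual Lie algebroid of a dynamical $r$-matrix to $\mathfrak d$, and obtains the integrability of this algebroid under the assumption $\pi_2(U)=0$.

We have three aims. The first is to describe $X^*$ with no hypothesis on the connected base $U$. Let $\mathbf D$ be the simply connected group of $\mathfrak d$. Theorem 3.1.1 states that $X^*$ exists, receives a unique Poisson morphism from the Hamiltonian unit, and has a Poisson immersion into a coboundary dynamical groupoid $U\times\mathbf D\times U$ with an explicit $r$-matrix. The bracket of $X^*$ is thus given by the formula of Etingof and Varchenko. As a Lie groupoid, $X^*$ is the gauge groupoid of a principal $G'$-bundle $Q\to U$, and the conclusion of [LP, Thm. 3.2.4] holds precisely when $Q$ has a section. The proof adapts the quasitriangular structure of Drinfeld's double to the Atiyah algebroid used in [A1]. The mere existence of $X^*$ is a short step from [LX, A1, A2], and our main concern is with its structure.

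The second aim is to decide when $X^*$ is dynamical. Theorem 3.2.2 gives a necessary and sufficient condition when $U$ deforms equivariantly into a simply connected coadjoint orbit. At the orbit $\{0\}$ this is Pujol's condition, while at other orbits a new obstruction appears. Theorem 3.3.1 applies, in particular, to every toral subalgebra $\mathfrak h$ of a reductive Lie algebra $\mathfrak g$ and every dynamical Poisson groupoid for this pair. It says that $X^*$ is dynamical if and only if $U$ is simply connected.

The third aim is to find all the bundles $Q$. By Theorem 4.2.2 they are, up to homotopy equivalence, exactly the principal bundles with connected and simply connected total space which become trivial in some representation with discrete kernel. All these types arise already from solutions of (CDYBE) on $\mathfrak{gl}_n\ltimes\mathbb R^n$ with $\mathfrak h$ abelian. We also show that the theorems of Li–Parmentier and of Pujol both fail if "contractible" is replaced by "$k$-connected", for any $k$, even when $\mathfrak h$ is central and $0\in U$.

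Section 2 fixes conventions and constructs the coboundary groupoid. Section 3 contains the duality theorem and the criteria for a dynamical dual. Section 4 treats the topology of $Q$ and ends with examples.

## 2. The double of a dynamical Poisson groupoid.

### 2.1. Preliminaries.

We work in the real smooth category. Morphisms of groupoids and algebroids are base preserving. "1-connected" means connected and simply connected. A homomorphism of Lie groups is *immersive* if its kernel is discrete. Structure groups of principal bundles act on the left and may be disconnected.

Let $G$ be a connected Lie group and $\iota:\mathfrak h\to\mathfrak g$ an injective homomorphism, which we often omit from the notation. Let $H$ be the 1-connected group of $\mathfrak h$, and let $\kappa:H\to G$ integrate $\iota$. As in [LP], $ad^*$ and $Ad^*$ denote transposes. We write $h\cdot q=Ad^*_{h^{-1}}q$ on $\mathfrak h^*$, and similarly on $\mathfrak g^*$. Throughout, $U\subset\mathfrak h^*$ is a connected invariant open set.

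The trivial groupoid $X=U\times G\times U$ has $\alpha(p,x,q)=p$, $\beta(p,x,q)=q$ and product $(p,x,q)(q,y,r)=(p,xy,r)$. For $f\in C^\infty(X)$, let $\delta_1f,\delta_2f\in\mathfrak h$ be the derivatives in $p$ and $q$. Let $Df,D'f\in\mathfrak g^*$ be the derivatives along $e^{t\xi}x$ and $xe^{t\xi}$.

**Definition 2.1.1** [EV, LP]. *$X$ is a dynamical Poisson groupoid if it carries a Poisson bracket*

$$
\begin{aligned}
\{f,g\}={}&\langle p,[\delta_1f,\delta_1g]\rangle-\langle q,[\delta_2f,\delta_2g]\rangle-\langle Dg,\delta_1f\rangle-\langle D'g,\delta_2f\rangle\\
&+\langle Df,\delta_1g\rangle+\langle D'f,\delta_2g\rangle+\langle Df,P(p,x,q)Dg\rangle ,
\end{aligned}\tag{2.1.1}
$$

*where $P(p,x,q)=-l(p)+\pi(x)+Ad_x\,l(q)\,Ad_x^*$ for a smooth map $l:U\to\wedge^2\mathfrak g$ and a group cocycle $\pi:G\to\wedge^2\mathfrak g$, and where $P(h\cdot p,\kappa(h),p)=0$. It is coboundary if $\pi=0$.*

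The *Hamiltonian unit* $H\times U$ is the restriction to $U$ of the symplectic groupoid $T^*H$, with $\alpha(h,p)=h\cdot p$ and $\beta(h,p)=p$. By [LP, §2.2], the brackets above are exactly the Poisson groupoid structures on $X$ for which
$$I(h,p)=(h\cdot p,\kappa(h),p)$$
is a Poisson morphism. We do not require $\kappa$ to be injective; only $\iota$ enters (2.1.1).

The Lie algebroid of $X$ is $A=TU\times\mathfrak g$, with anchor $\rho(v,\xi)=v$ and bracket
$$[(v,\xi),(v',\xi')]=([v,v'],\ v\xi'-v'\xi+[\xi,\xi']).$$
A section $a=(v,\xi)$ defines invariant vector fields $a^l=(0,x\xi(q),v(q))$ and $a^r=(-v(p),\xi(p)x,0)$. Elements of $A^*$ are written $(Z,B)\in\mathfrak h\times\mathfrak g^*$. For $Z\in\mathfrak h$, put
$$f_Z(q)=\langle q,Z\rangle,\qquad \widehat Z=(ad_Z^*q,Z)\in\Gamma(A).$$

We use $a\wedge b=a\otimes b-b\otimes a$ and view bivectors as bilinear forms, so that $l(B,B')=\langle B,lB'\rangle$. Define $\Lambda=\Lambda_0+l\in\Gamma(\wedge^2A)$, where
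$$\Lambda_0\big((Z,B),(Z',B')\big)=-\langle q,[Z,Z']\rangle+\langle B,Z'\rangle-\langle B',Z\rangle .$$
The tensor of (2.1.1) is then
$$\Pi=\Lambda^l-\Lambda^r+\pi_G,\tag{2.1.2}$$
where $\pi_G$ is the multiplicative bivector field on $G$ defined by $\pi$.

For any Poisson groupoid, the dual Lie algebroid is determined by its differential $d_*$, given on functions and sections by
$$(d_*f)^l=\Pi(\,\cdot\,,d\beta^*f),\qquad (d_*a)^l=-\mathcal L_{a^l}\Pi .\tag{2.1.3}$$
For $X$ this reads
$$d_*f_Z=\widehat Z,\qquad d_*(v,\xi)=-[(v,\xi),\Lambda]-T_1\pi(\xi).\tag{2.1.4}$$
In particular, the anchor $\rho_*(Z,B)=\iota^*B-ad_Z^*q$ of $A^*$ is surjective.

Let $d$ be the differential on $\Gamma(\wedge A^*)$ defined by $A$. The *dual* $X^*$ is the Poisson groupoid with 1-connected $\alpha$-fibres and Lie algebroid $A^*$ for which the rule (2.1.3) gives $-d$. The sign is that of [LP, Def. 3.1.1].

We shall use the following known results.

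**(F1)** [MM] A Lie subalgebroid of an integrable Lie algebroid is integrable. An integrable algebroid has a unique integration $\mathcal G$ with 1-connected $\alpha$-fibres. Every algebroid morphism $A(\mathcal G)\to A(\mathcal G')$ then integrates uniquely.

**(F2)** [MX2] If $\mathcal G$ has 1-connected $\alpha$-fibres, every Lie bialgebroid structure on $A(\mathcal G)$ comes from a unique Poisson groupoid structure on $\mathcal G$.

**(F3)** [BCH, Prop. 5.1.3] A groupoid morphism between Poisson groupoids, the first with connected $\alpha$-fibres, is Poisson if and only if its Lie algebroid morphism intertwines the differentials (2.1.3).

**(F4)** [EV], [LP, Thm. 2.1.4] For $\pi=0$, formula (2.1.1) is a Poisson bracket if and only if $l$ is an $H$-equivariant dynamical $r$-matrix. In that case $X$ is a dynamical Poisson groupoid.

We also use two standard facts. A connected normal Lie subgroup of a 1-connected Lie group is closed and simply connected. A principal bundle with contractible structure group has a section.

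### 2.2. A coboundary groupoid containing the dual.

Fix a dynamical Poisson groupoid $X$. By [LWX], $E=A\oplus A^*$ is a Courant algebroid with anchor $\rho+\rho_*$ and pairing $(a+\sigma,b+\tau)=\langle\sigma,b\rangle+\langle\tau,a\rangle$. Its non-skew bracket $\circ$ restricts to the given brackets on $A$ and $A^*$, and
$$a\circ\tau=\mathcal L_a\tau-i_\tau d_*a,\qquad \sigma\circ b=\mathcal L_\sigma b-i_b\,d\sigma .\tag{2.2.1}$$
Each operator $u\circ\,\cdot$ is a derivation of the bracket and of the pairing.

The sections $d_*f+df$ span a subbundle $E_0$, the orthogonal of the kernel of the anchor. The space $\Gamma(E_0)$ is a two-sided ideal containing every $u\circ u'+u'\circ u$. Hence $E/E_0$ is a Lie algebroid, the Atiyah algebroid of $E$.

Equip $\mathfrak d=\mathfrak g\oplus\mathfrak g^*$ with its canonical symmetric form, and set
$$\gamma_q(B)=B-l(q)B\in\mathfrak d\qquad(B\in\mathfrak g^*).$$
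Up to signs, the Lie algebra in the next statement is the double used in [PP].

**Proposition 2.2.1.** *There is a Lie bracket on $\mathfrak d$, extending that of $\mathfrak g$ and leaving the form invariant, such that $E/E_0$ is the trivial Lie algebroid $TU\times\mathfrak d$. The projection $E\to TU\times\mathfrak d$ is the inclusion on $A$. On $A^*$ it is the injective Lie algebroid morphism*
$$j(Z,B)=\big(\iota^*B-ad_Z^*q,\ \gamma_q(B)-Z\big).\tag{2.2.2}$$

*Proof.* In this proof, a subscript $*$ marks elements of $A^*$. By (2.1.4), $E_0$ is spanned by the sections $\widehat Z+(Z,0)_*$. For constant $B\in\mathfrak g^*$, put
$$\overline B=(0,B)_*+(-\iota^*B,\ l(q)B).$$
This section has zero anchor. Modulo $E_0$, the constant sections $v\in\mathfrak h^*$ and $\xi\in\mathfrak g$ of $A$, together with the $\overline B$, trivialize $E/E_0$. The sections $\xi+\overline B$ trivialize the kernel of its anchor.

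For constant $v$ we have $\mathcal L_v(0,B)_*=0$ and $d_*v=-\partial_v\Lambda$. Therefore
$$v\circ\overline B=(\partial_v\Lambda)\big((0,B),\cdot\big)+\big(0,(\partial_vl)B\big)=0,$$
by skew-symmetry of $l$. Also $v\circ\xi=0$.

Since $U$ is connected, the $\xi+\overline B$ are thus exactly the sections of the kernel of the anchor which commute with all constant $v$. By the Jacobi identity they form a Lie algebra, which we identify with $\mathfrak d$. This gives $E/E_0=TU\times\mathfrak d$ as Lie algebroids.

We have $(\xi,\overline B)=\langle B,\xi\rangle$ and $(\overline B,\overline{B'})=0$. So the pairing of $E$ induces the canonical form on $\mathfrak d$, which is therefore invariant.

Formula (2.2.2) follows from $(Z,0)_*\equiv-\widehat Z$ and the definition of $\overline B$. If $j(Z,B)=0$, the $\mathfrak g^*$-component gives $B=0$, and then $Z=0$. ∎

Let $\mathbf D$ be the 1-connected group of $\mathfrak d$, and let $\kappa_{\mathbf D}:H\to\mathbf D$ integrate $\mathfrak h\subset\mathfrak d$. With dual bases $(x_a)$ of $\mathfrak g$ and $(x^a)$ of $\mathfrak g^*$, define
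$$R(q)=\tfrac12\sum_ax_a\wedge\gamma_q(x^a)=l(q)+\tfrac12\sum_ax_a\wedge x^a\ \in\wedge^2\mathfrak d .\tag{2.2.3}$$

**Proposition 2.2.2.** *(a) Formula (2.1.1), with $(G,l,\pi)$ replaced by $(\mathbf D,R,0)$, makes $Y=U\times\mathbf D\times U$ a coboundary dynamical Poisson groupoid.*

*(b) The map $j$ intertwines $-d$ with the differential (2.1.3) of $Y$.*

*(c) For $h\in H$, we have $Ad_{\kappa_{\mathbf D}(h)}\,\gamma_q(B)=\gamma_{h\cdot q}(h\cdot B)$.*

*Proof.* Take dual frames $(\epsilon_k)$ of $A$ and $(\epsilon^k)$ of $A^*$. Set $t=\sum\epsilon_k\otimes\epsilon^k$ and $\Omega=\frac12\sum\epsilon_k\wedge\epsilon^k$. As a bilinear form on $E\simeq E^*$, we have $t(b+\tau,b'+\tau')=\langle\tau,b'\rangle$, and $t-\Omega$ is half the pairing. Extending $a\circ\,\cdot$ to tensors, we get for $a\in\Gamma(A)$
$$(a\circ\Omega)(u,u')=\rho(a)\,t(u,u')-t(a\circ u,u')-t(u,a\circ u').$$
If $u\in\Gamma(A)$, all three terms vanish. If $u=\tau$ and $u'=\tau'$ lie in $\Gamma(A^*)$, only the last term remains, and by (2.2.1) it equals $d_*a(\tau',\tau)$. As $a\circ\Omega$ is skew, this determines it. Exchanging the roles of $A$ and $A^*$ changes the sign of $\Omega$. Thus
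$$a\circ\Omega=-d_*a,\qquad\sigma\circ\Omega=d\sigma .\tag{2.2.4}$$

Let $(Z_i)$ and $(v_i)$ be dual bases of $\mathfrak h$ and $\mathfrak h^*$. By (2.2.2), the image of $\Omega$ in $\wedge^2(TU\times\mathfrak d)$ is
$$\Lambda_{\mathbf D}=-\tfrac12\sum_iv_i\wedge\widehat Z_i+\tfrac12\sum_ax_a\wedge\big(\iota^*x^a,\gamma_q(x^a)\big)=\Lambda_0+R,$$
where we used $\sum x_a\otimes\iota^*x^a=\sum Z_i\otimes v_i$.

Consider the Schouten differential $\partial=[\Lambda_{\mathbf D},\cdot\,]$, so that $\partial f=\Lambda_{\mathbf D}(\cdot,df)$ and $\partial u=-[u,\Lambda_{\mathbf D}]$. From the formula for $\Lambda_0$ and the projection of (2.2.4), we obtain
$$\partial f=d_*f=-j(df),\qquad\partial a=d_*a,\qquad\partial(j\sigma)=-(\wedge^2j)(d\sigma).\tag{2.2.5}$$
Hence $\partial^2$ vanishes on functions, on $\Gamma(A)$ and on $j\Gamma(A^*)$. Since $A+j(A^*)=TU\times\mathfrak d$, it vanishes identically.

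Now $2\partial^2=[\Theta,\cdot\,]$ with $\Theta=[\Lambda_{\mathbf D},\Lambda_{\mathbf D}]$. As $\Theta$ commutes with functions, it takes values in $\wedge^3\mathfrak d$. As it commutes with constant sections, it is constant and $\mathfrak d$-invariant. Consequently
$$[\Lambda_{\mathbf D}^l-\Lambda_{\mathbf D}^r,\ \Lambda_{\mathbf D}^l-\Lambda_{\mathbf D}^r]=\Theta^l-\Theta^r=0 .$$
By (2.1.2) and (F4), this proves (a) and shows that $R$ is equivariant. Part (b) is contained in (2.2.5).

Finally, $\sum x_a\otimes\gamma_q(x^a)$ differs from $R(q)$ by half the invariant symmetric tensor of $\mathfrak d$. It is therefore equivariant, which is (c). ∎

## 3. Duality.

### 3.1. The dual over an arbitrary base.

Fix $q_0\in U$ and put
$$\mathfrak g'=\{\gamma_{q_0}(B)-Z\ \mid\ \iota^*B=ad_Z^*q_0\}\subset\mathfrak d .$$
By (2.2.2), this is the vertex Lie algebra of $A^*$ at $q_0$. It contains the stabilizer $\mathfrak h_{q_0}$. Let $I_Y:H\times U\to Y$ be the morphism from the Hamiltonian unit.

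**Theorem 3.1.1** (Duality). *Let $X$ be a dynamical Poisson groupoid over any connected base $U$.*

*(a) The dual $X^*$ exists, and $j$ integrates to an immersion of Poisson groupoids $J:X^*\to Y$. Thus the bracket of $X^*$ is obtained by restriction from (2.1.1) with the $r$-matrix (2.2.3).*

*(b) There is a unique Poisson groupoid morphism $I':H\times U\to X^*$, and $J\circ I'=I_Y$.*

*(c) $X^*$ is the gauge groupoid of a principal $G'$-bundle $Q\to U$, with $Lie(G')=\mathfrak g'$. The manifold $Q$ is the universal cover of the leaf through $(1,q_0)$ of the foliation of $\mathbf D\times U$ spanned by the fields $(j\sigma)^l$.*

*(d) $X^*$ is isomorphic to a trivial Lie groupoid if and only if $Q$ has a section. In that case $U$ and $G'$ are 1-connected.*

*Proof.* (a) By Proposition 2.2.1, $A^*$ is a subalgebroid of $A(Y)$. Hence $X^*$ and $J$ exist by (F1) and (F2). The morphism $J$ is Poisson by Proposition 2.2.2 (b) and (F3). A vector killed by $TJ$ is tangent to an $\alpha$-fibre, and its left translate to a unit is killed by $j$. So $J$ is an immersion.

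(b) The Lie algebroid of the Hamiltonian unit is spanned by its sections $d_*f_Z$. By (F3), a Poisson morphism from $H\times U$ to any Poisson groupoid is therefore unique.

The map $A(I_Y)$ sends these sections to $\widehat Z=j(-Z,0)$, so it factors through $j$. The $\alpha$-fibres of $H\times U$ are diffeomorphic to $H$, and (F1) gives a morphism $I'$ with $J\circ I'=I_Y$. Since $I_Y$ is Poisson and $J$ is a Poisson immersion, $I'$ is Poisson.

(c) As $\rho_*$ is onto and $U$ is connected, $X^*$ is transitive. It is thus the gauge groupoid of $\beta:Q=\alpha^{-1}(q_0)\to U$, whose structure group $G'$ is the vertex group at $q_0$. For $y\in Q$, write $J(y)=(q_0,\Phi(y),\beta(y))$. Then
$$\Phi(uy)=\Phi(u)\Phi(y)\qquad(u\in G'),\tag{3.1.1}$$
and $\Phi|_{G'}$ is an immersive homomorphism identifying $Lie(G')$ with $\mathfrak g'$.

By (3.1.1), $(\Phi,\beta)$ induces an injective immersion of the quotient of $Q$ by the discrete group $\ker\Phi|_{G'}$. The left $\mathbf D$-translates of its image partition $\mathbf D\times U$ into connected integral manifolds of the foliation. The image is therefore a leaf. Since $Q$ is 1-connected, it is the universal cover of this leaf.

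(d) A section $s$ gives the isomorphism
$$U\times G'\times U\to X^*,\qquad(p,u,q)\mapsto s(p)^{-1}u\,s(q).\tag{3.1.2}$$
Conversely, after the vertex groups are identified, every isomorphism from a trivial groupoid has this form, with $s(q)$ the image of $(q_0,1,q)$. If $s$ exists, then $G'\times U\simeq Q$ is 1-connected. ∎

For contractible $U$ a section always exists. Parts (b) and (d) then give [LP, Thm. 3.2.4], and part (a) supplies the Poisson bracket.

### 3.2. When the dual is dynamical.

We say that $X^*$ *is dynamical* if it is isomorphic to a dynamical Poisson groupoid over $U$.

The group $H$ acts on $Q$ on the right by
$$y\cdot h=y\,I'(h,h^{-1}\cdot\beta(y)).$$
This action commutes with $G'$, and $\Phi(y\cdot h)=\Phi(y)\kappa_{\mathbf D}(h)$. Under the identification $A^*=TQ/G'$, the map $j$ is $(T\beta,\Phi^{-1}d\Phi)$. By Proposition 2.2.2 (c), the map $y\mapsto y\cdot h^{-1}$ therefore induces on $A^*$ the natural action
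$$(q,Z,B)\mapsto(h\cdot q,\ Ad_hZ,\ h\cdot B).\tag{3.2.1}$$
So the $H$-invariant connections on $Q$ are the right inverses of $\rho_*$ which are equivariant for (3.2.1).

**Lemma 3.2.1.** *$X^*$ is dynamical if and only if there are a section $s$ of $Q$ and an immersive homomorphism $\kappa':H\to G'$ such that*
$$s(h\cdot q)\cdot h=\kappa'(h)\,s(q)\qquad(h\in H,\ q\in U).\tag{3.2.2}$$

*Proof.* In the trivialization (3.1.2), $I'$ becomes $(h,q)\mapsto(h\cdot q,\chi(h,q),q)$, where $s(h\cdot q)\cdot h=\chi(h,q)s(q)$. Recall that $I'$ is the only Poisson morphism from the Hamiltonian unit. By the characterization following Definition 2.1.1, the transported bracket is dynamical exactly when $\chi(h,q)=\kappa'(h)$ for an immersive homomorphism $\kappa'$. ∎

We say that $U$ *deforms into the orbit of* $q_0$ if there is a smooth equivariant map $\varrho:U\to H/H_{q_0}$ such that $q\mapsto\varrho(q)\cdot q_0$ is smoothly homotopic to the identity through equivariant maps $U\to U$.

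**Theorem 3.2.2.** *Suppose that $U$ deforms into the orbit of $q_0$ and that $H_{q_0}$ is connected. Then $X^*$ is dynamical if and only if both of the following hold:*

*(i) $\rho_*$ has a smooth right inverse which is equivariant for (3.2.1);*

*(ii) the inclusion $\mathfrak h_{q_0}\subset\mathfrak g'$ extends to an injective Lie algebra homomorphism $\mathfrak h\to\mathfrak g'$.*

*Proof.* Let $y_0\in Q$ be the unit at $q_0$. For $k\in H_{q_0}$ we have $y_0\cdot k=\kappa_0(k)y_0$, where $\kappa_0(k)=I'(k,q_0)$. By Theorem 3.1.1 (b), the differential of $\kappa_0:H_{q_0}\to G'$ is the inclusion in (ii).

Suppose that $s$ and $\kappa'$ satisfy (3.2.2). The group $H$ permutes the submanifolds $u\,s(U)$, $u\in G'$. Their tangent spaces form an invariant connection, which gives (i). After translating $s$ and conjugating $\kappa'$ by an element of $G'$, we may assume $s(q_0)=y_0$. Then $\kappa'$ extends $\kappa_0$, which gives (ii).

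Conversely, integrate the homomorphism in (ii) to $\kappa':H\to G'$. It extends $\kappa_0$ because $H_{q_0}$ is connected. Hence
$$s_0(hH_{q_0})=\kappa'(h)\,y_0\cdot h^{-1}$$
defines a smooth map $H/H_{q_0}\to Q$ lying over the orbit map. It satisfies $s_0(hx)\cdot h=\kappa'(h)s_0(x)$.

Let $F_t$ be the equivariant homotopy, with $F_0(q)=\varrho(q)\cdot q_0$ and $F_1(q)=q$. Define $s(q)$ as the parallel transport of $s_0(\varrho(q))$ along $t\mapsto F_t(q)$, for the connection in (i). This is a smooth section. Parallel transport commutes with both $G'$ and $H$, so $s$ satisfies (3.2.2). ∎

Note that (i) depends only on $(\mathfrak g,\mathfrak h,U)$, while (ii) is an algebraic condition at one point.

**Corollary 3.2.3.** *(a) Suppose that $U$ is star-shaped about $0$, or that $H$ is abelian and $U$ is contractible. Then $X^*$ is dynamical if and only if $\mathfrak h$ has an $ad_{\mathfrak h}$-invariant complement in $\mathfrak g$.*

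*(b) Suppose that $H$ is compact. Then $q_0$ has a connected invariant neighbourhood over which the restriction of $X$ has a dynamical dual if and only if (ii) holds.*

*Proof.* (a) In both cases $U$ deforms into a fixed point $q_0$, where (ii) is automatic. At $q_0$ we have $\rho_*(Z,B)=\iota^*B$. Thus (i) yields an equivariant right inverse of $\iota^*$, which amounts to an invariant complement. Conversely, such a right inverse $\theta$ gives (i) through $v\mapsto(0,\theta v)$.

(b) An invariant complement exists, so (i) holds. Coadjoint stabilizers of $H$ are connected, and an invariant tubular neighbourhood of the orbit deforms into it. This proves sufficiency. The proof that (ii) is necessary did not use the deformation. ∎

The condition in (a) is Pujol's [P]. The argument above applies directly to any smooth $l$, without a formal gauge transformation. Example 4.3.1 shows that (ii) can fail while (i) holds.

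### 3.3. Simply connected bases.

By Theorem 3.1.1 (d), the dual can be dynamical only if $U$ is simply connected. For a large class of pairs $(\mathfrak g,\mathfrak h)$, nothing more is needed.

**Theorem 3.3.1.** *Let $\mathfrak h$ be abelian, with centralizer $\mathfrak z$ in $\mathfrak g$, and assume that*
$$\mathfrak h\cap[\mathfrak z,\mathfrak g]=0.\tag{3.3.1}$$
*Then $X^*$ is dynamical if and only if $U$ is simply connected.*

*Proof.* Assume that $U$ is simply connected. We construct a flat invariant connection on $Q$. Note that $H$ acts trivially on $U$.

*Step 1: an auxiliary Lie algebra.* Let $\mathfrak c\subset\mathfrak g^*$ be the annihilator of $[\mathfrak z,\mathfrak g]$. Its elements are $H$-invariant, and $\iota^*\mathfrak c=\mathfrak h^*$ by (3.3.1). Let $\mathfrak d_0$ be the centralizer of $\mathfrak h$ in $\mathfrak d$, so that $\mathfrak d_0\cap\mathfrak g=\mathfrak z$. Let $\mathfrak n$ be the normalizer of $\mathfrak z$ in $\mathfrak d_0$.

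Take $x\in\mathfrak d_0$ with $\mathfrak g^*$-component $B$. For $\zeta\in\mathfrak z$ and $\xi\in\mathfrak g$,
$$([x,\zeta],\xi)=\langle B,[\zeta,\xi]\rangle .$$
Since $\mathfrak g^\perp=\mathfrak g$ and $[x,\zeta]\in\mathfrak d_0$, we see that $x\in\mathfrak n$ if and only if $B\in\mathfrak c$. By Proposition 2.2.2 (c), $\gamma_q(\mathfrak c)\subset\mathfrak d_0$, and hence $\gamma_q(\mathfrak c)\subset\mathfrak n$.

Taking $\mathfrak g^*$-components therefore identifies $\mathfrak n/\mathfrak z$ with $\mathfrak c$, which becomes a Lie algebra. The map $\iota^*:\mathfrak c\to\mathfrak h^*$ kills brackets, because $([x,x'],Z)=(x,[x',Z])=0$ for $x,x'\in\mathfrak d_0$ and $Z\in\mathfrak h$.

*Step 2: a connection with curvature in $\mathfrak h$.* Choose $B_1,\dots,B_r\in\mathfrak c$ mapping to a basis of $\mathfrak h^*$, with corresponding coordinates $q_i$. In the 1-connected group of $\mathfrak c$, set $c(q)=e^{q_1B_1}\cdots e^{q_rB_r}$. The form $\omega_0=c^{-1}dc$ satisfies the Maurer–Cartan equation, and $\iota^*\omega_0(v)=v$.

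Then $\theta(v)=(0,\omega_0(v))$ is a right inverse of $\rho_*$. We have $j\theta(v)=(v,\omega_1(v))$, where $\omega_1=\gamma_q\circ\omega_0$ is $\mathfrak n$-valued. Put $\mathcal F=d\omega_1+\frac12[\omega_1,\omega_1]$. It takes values in $\mathfrak z$, since $\omega_1$ projects to $\omega_0$. For constant $v,v'$,
$$(0,\mathcal F(v,v'))=j[\theta(v),\theta(v')].$$
By (2.2.2), an element of $j(A^*)$ with zero $\mathfrak g^*$-component has its $\mathfrak d$-component in $\mathfrak h$. Hence $\mathcal F$ takes values in $\mathfrak h$.

*Step 3: removing the curvature.* Let $\mathbf N$ be the 1-connected group of $\mathfrak n$. The central subalgebra $\mathfrak h$ generates a closed vector subgroup $\exp\mathfrak h$. By Step 2, $\omega_1$ satisfies the Maurer–Cartan equation modulo $\mathfrak h$. As $U$ is 1-connected, $\omega_1\equiv\bar g^{-1}d\bar g$ modulo $\mathfrak h$ for some smooth $\bar g:U\to\mathbf N/\exp\mathfrak h$.

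Since $\exp\mathfrak h$ is contractible, $\bar g$ lifts to $g:U\to\mathbf N$. Then $g^{-1}dg=\omega_1-\eta$ for an $\mathfrak h$-valued 1-form $\eta$. Put $\theta'(v)=(\eta(v),\omega_0(v))$. This is an equivariant right inverse of $\rho_*$. It is flat, because $j\theta'(v)=(v,g^{-1}dg(v))$ and $j$ is injective.

*Step 4: conclusion.* Since $U$ is 1-connected, $\theta'$ has a horizontal section $s$ through the unit $y_0$ at $q_0$. The homomorphism $\kappa'(h)=I'(h,q_0)$ is immersive. The sections $q\mapsto s(q)\cdot h$ and $q\mapsto\kappa'(h)s(q)$ are both horizontal and agree at $q_0$. They therefore coincide, and Lemma 3.2.1 applies. ∎

**Corollary 3.3.2.** *Let $\mathfrak g$ be reductive, and let $\mathfrak h$ be toral, that is, abelian and consisting of $ad$-semisimple elements. The dual of any dynamical Poisson groupoid for $(\mathfrak g,\mathfrak h)$ is dynamical if and only if its base is simply connected.*

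*Proof.* Here $\mathfrak g=\mathfrak z\oplus[\mathfrak h,\mathfrak g]$, so $[\mathfrak z,\mathfrak g]=[\mathfrak z,\mathfrak z]\oplus[\mathfrak h,\mathfrak g]$. The algebra $\mathfrak z$ is reductive and $\mathfrak h$ lies in its centre. Hence (3.3.1) holds. ∎

## 4. The topology of the dual.

### 4.1. Solutions of (CDYBE) with prescribed dual.

The equivariant solutions $l$ of (CDYBE) are the maps for which $\Lambda=\Lambda_0+l$ satisfies $[\Lambda,\Lambda]=0$ [BKS, X1, X2]. Xu studied them through the Poisson manifold $(G\times U,\Lambda^l)$. We reverse this procedure and start from a prospective symplectic leaf.

**Proposition 4.1.1.** *Suppose we are given:*

- *an immersive homomorphism $L\to G$;*
- *a principal $L$-bundle $\mu:S\to U$ with $S$ 1-connected;*
- *an $L$-invariant nondegenerate Poisson tensor $\Pi_S$ on $S$;*
- *an $L$-equivariant map $F:S\to G$ such that $(F,\mu):S\to G\times U$ relates $\Pi_S(\cdot,d\mu^*f_Z)$ to $\widehat Z^l$ for every $Z\in\mathfrak h$.*

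*Then there is an equivariant solution of (CDYBE) on $U$ whose coboundary groupoid has the following property. The group $G'$ has a closed normal vector subgroup $N$ such that $G'/N\simeq L$ and $N\backslash Q\simeq S$ as principal bundles over $U$.*

*Proof.* The map $(F,\mu)$ embeds the Lie algebroid $A_S=TS/L$ in $T(G\times U)/G=A$. Let $\Lambda$ be the image of $\Pi_S$. Then $[\Lambda,\Lambda]=0$, and
$$\Lambda(\cdot,(Z,0))=\widehat Z=\Lambda_0(\cdot,(Z,0)).$$
So $l=\Lambda-\Lambda_0$ takes values in $\wedge^2\mathfrak g$ and is an equivariant solution of (CDYBE). Let $X$ be its coboundary groupoid.

Since $[\Lambda,\Lambda]=0$, the map $\sharp:\sigma\mapsto\Lambda(\sigma,\cdot)$ is a Lie algebroid morphism $A^*\to A$ [MX1]. Its image is $A_S$, by nondegeneracy of $\Pi_S$. By (2.2.2) we have $\sharp=\varpi\circ j$, where $\varpi:TU\times\mathfrak d\to A$ is the projection along $\mathfrak g^*$.

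We claim that $\varpi$ preserves brackets. This is clear on $A$ and on $j(A^*)$. For mixed brackets, (2.2.1) and (2.1.4) give
$$\varpi[a,j\tau]=\sharp\mathcal L_a\tau+[a,\Lambda](\tau,\cdot)=[a,\sharp\tau].$$
Thus $\mathfrak g^*$ is an ideal of $\mathfrak d$. An isotropic ideal is abelian, so $\mathfrak g^*$ generates a vector subgroup of $\mathbf D$.

Integrate $\sharp:A^*\to A_S$ to a morphism from $X^*$ to the gauge groupoid of $S$. On the $\alpha$-fibres over $q_0$ we get a submersion $\Psi:Q\to S$ over $U$, equivariant along a homomorphism $\psi:G'\to L$ with open image. The set $\Psi(Q)$ is a reduction of $S$ to an open subgroup, so it is open and closed. As $S$ is connected, $\Psi$ and $\psi$ are onto.

Hence $\Psi$ is a principal bundle with group $N=\ker\psi$. This group is connected, because $Q$ is connected and $S$ is 1-connected. Finally, $j$ maps $Lie(N)$ injectively into $\ker\varpi=\mathfrak g^*$. So $\Phi$ makes $N$ a covering of a vector group, and $N$ is itself a vector group. ∎

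We apply this to cotangent bundles. Let a Lie group $K$ act linearly on $V$ and $V'$. Assume that the action on $\widehat V=V\oplus V'$ is given by an immersive homomorphism into a closed connected subgroup $G_0\subset GL(\widehat V)$.

Let $\mu:O\to U$ be a principal $K$-bundle over an open set $U\subset\mathbb R^r$, with $O$ 1-connected. Let $\phi:O\to V$ be an equivariant local diffeomorphism. For $y\in O$, consider the surjection
$$m_y=T_y\mu\circ(T_y\phi)^{-1}\circ pr_V:\ \widehat V\to\mathbb R^r.$$

**Lemma 4.1.2.** *Suppose there are a linear map $\lambda:\widehat V\to\mathbb R^r$ and a smooth map $f:O\to G_0$ with*
$$f(ky)=kf(y),\qquad m_y\circ f(y)=\lambda.\tag{4.1.1}$$
*Put $G=G_0\ltimes\widehat V^*$, $\mathfrak h=(\mathbb R^r)^*$ and $\iota=\lambda^*$. Then there is an equivariant solution of (CDYBE) on $U$ for which $G'/N\simeq K$ and $N\backslash Q\simeq O$, where $N\subset G'$ is a contractible closed normal subgroup.*

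*Proof.* By (4.1.1), $\lambda$ is onto, so $\iota$ is injective. Write the product in $G$ as $(\eta,g)(\eta',g')=(\eta+\eta'\circ g^{-1},gg')$. Regard $V^*$ as the annihilator of $V'$ in $\widehat V^*$.

Take $L=K\ltimes V^*$ and $S=V^*\times O$, with action $(\eta,k)(\eta',y)=(\eta+\eta'\circ k^{-1},ky)$. Then $S\to U$ is a principal $L$-bundle. Let $\Pi_S$ be the pullback, under the local diffeomorphism $id\times\phi$, of the canonical tensor $\sum\partial_{\eta_a}\wedge\partial_{x_a}$ on $V^*\times V$. It is $L$-invariant, and the map $F(\eta,y)=(\eta,f(y))$ is equivariant.

The flow of $\Pi_S(\cdot,d\mu^*f_Z)$ is $(\eta,y)\mapsto(\eta+t\,Z\circ m_y,\ y)$. On the other hand, (4.1.1) gives
$$F(\eta,y)\,e^{t\iota Z}=\big(\eta+t\,Z\circ\lambda\circ f(y)^{-1},f(y)\big)=\big(\eta+t\,Z\circ m_y,f(y)\big).$$
So Proposition 4.1.1 applies. Take for $N$ the inverse image of $V^*\subset L$ in $G'$. It is an extension of one vector group by another, hence contractible. ∎

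### 4.2. The bundles which occur.

**Definition 4.2.1.** *A principal $K$-bundle $\mathcal P\to M$ is linearly trivial if $K$ has a finite dimensional representation $W$ with discrete kernel whose associated vector bundle is trivial. Equivalently, for some such $W$ there is a smooth map $t:\mathcal P\to GL(W)$ with $t(ky)=k\,t(y)$.*

**Theorem 4.2.2** (Realization). *(a) For every dynamical Poisson groupoid, the bundle $Q\to U$ is linearly trivial and has 1-connected total space.*

*(b) Conversely, let $K$ be any Lie group, and let $\mathcal P\to M$ be a linearly trivial principal $K$-bundle with $\mathcal P$ 1-connected. Then there exist:*

- *an integer $n$ and a subspace $\mathfrak h$ of the translation ideal of $\mathfrak g=\mathfrak{gl}_n\ltimes\mathbb R^n$;*
- *an open set $U\subset\mathfrak h^*$, diffeomorphic to the total space of a vector bundle over $M$;*
- *an equivariant solution of (CDYBE) on $U$;*

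*such that, for a contractible closed normal subgroup $N\subset G'$, we have $G'/N\simeq K$ and $N\backslash Q$ is the pullback of $\mathcal P$ to $U$. In particular, the maps $G'\to K$, $Q\to\mathcal P$ and $U\to M$ are homotopy equivalences.*

*Proof.* (a) By Ado's theorem, $\mathbf D$ has a representation $W$ with discrete kernel. Composing with $\Phi|_{G'}$ gives such a representation of $G'$. By (3.1.1), $\Phi$ provides the map $t$.

(b) We construct the data of Lemma 4.1.2. Let $W$ and $t$ be as in Definition 4.2.1, and put $w=\dim W$. Regard $\mathfrak k=Lie(K)$ as a submodule of $\mathfrak{gl}(W)$ under conjugation. Choose a closed embedding $b:M\to\mathbb R^m$, with normal bundle $\nu_b$. Set
$$V=End(W)\oplus\mathbb R^m\oplus\mathfrak k,\qquad V'=\mathfrak{gl}(W)/\mathfrak k,\qquad r=m+w^2.$$
Here $K$ acts on $End(W)$ by left multiplication, and trivially on $\mathbb R^m$. We underline a representation to denote its associated bundle. Since $\underline W$ is trivial and exact sequences of vector bundles split,
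$$\underline{\mathfrak k}\oplus\underline{V'}\simeq\underline{\mathfrak{gl}(W)}\simeq M\times\mathbb R^{w^2}.\tag{4.2.1}$$

*Step 1: an equivariant immersion.* For $y\in\mathcal P$ over $\bar y\in M$, put $\phi_0(y)=(t(y),b(\bar y),0)\in V$. This is an equivariant immersion, so its differential embeds $T\mathcal P/K$ in $\underline V$. Choose a complementary subbundle $\nu$.

On vertical vectors the differential is $\xi\mapsto\xi\,t(y)\in End(W)$. Right multiplication by $t(y)^{-1}$ identifies the cokernel of this map with $\underline{V'}$. The induced map $TM\to M\times\mathbb R^m$ is $Tb$, with cokernel $\nu_b$. The third component of $\phi_0$ is zero. Together with (4.2.1), this gives
$$\nu\simeq\underline{V'}\oplus\nu_b\oplus\underline{\mathfrak k}\simeq\nu_b\oplus\mathbb R^{w^2}.$$
Thus $\nu$ is isomorphic to the normal bundle of $M$ in $\mathbb R^r$.

*Step 2: the base.* On the manifold $\{(y,z)\in\mathcal P\times V\mid[y,z]\in\nu\}$, define $\phi(y,z)=\phi_0(y)+z$. This map is equivariant, and it is a local diffeomorphism at the points with $z=0$. The set where it is a local diffeomorphism is open and $K$-invariant. It therefore contains the inverse image $O$ of an open ball bundle $U\subset\nu$, for a suitable fibre metric.

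The ball bundle $U$ is diffeomorphic to $\nu$ over $M$. By Step 1, we may identify it with a tubular neighbourhood of $M$ in $\mathbb R^r$. The bundle $\mu:O\to U$ is the pullback of $\mathcal P$, so $O$ is 1-connected.

*Step 3: the map $f$.* For $y\in O$ we have $m_{ky}=m_y\circ k^{-1}$. The maps $m_y$ thus define a surjection $\underline{\widehat V}\to U\times\mathbb R^r$ of vector bundles over $U$. Its kernel is isomorphic to the pullback of $\underline{\mathfrak k}\oplus\underline{V'}$, which is trivial by (4.2.1). Splitting the surjection, we obtain a smooth family of isomorphisms
$$\tilde f(y):\mathbb R^r\oplus\mathbb R^{w^2}\to\widehat V,\qquad\tilde f(ky)=k\tilde f(y),\qquad m_y\circ\tilde f(y)=pr_1 .$$
Fix $y_1\in O$, and put $f(y)=\tilde f(y)\tilde f(y_1)^{-1}$ and $\lambda=m_{y_1}$. Then (4.1.1) holds.

Since $O$ is connected and $f(y_1)=1$, the map $f$ takes values in $G_0=GL^+(\widehat V)$. An element $k\in K$ acts on $\widehat V$ as $f(ky_1)$, so it also maps into $G_0$. This action has discrete kernel because $\widehat V$ contains $End(W)$. Lemma 4.1.2 now gives the result, with $n=\dim\widehat V$. ∎

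**Corollary 4.2.3.** *(a) Every vector bundle on a connected manifold $M$, pulled back by a suitable homotopy equivalence $U\to M$, is associated with the bundle $Q$ of some solution of (CDYBE).*

*(b) If $\mathfrak d$ is solvable and $U$ is simply connected, then $X^*$ is a trivial Lie groupoid.*

*(c) If $U$ has the homotopy type of $\mathbb{CP}^2$, then $G'$ does not have the homotopy type of a circle. Thus the Hopf fibration $S^5\to\mathbb{CP}^2$ does not occur.*

*Proof.* (a) Choose a second vector bundle whose sum with the given one is trivial. Take a component of the fibre product of their frame bundles. Its universal cover is a linearly trivial principal bundle over $M$, and Theorem 4.2.2 (b) applies.

(b) The group $G'$ is connected, and its maximal compact subgroup immerses in $\mathbf D$. A 1-connected solvable group has no nontrivial compact subgroup. So $G'$ is contractible and $Q$ has a section.

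(c) Otherwise $Q$ would reduce to a circle bundle with simply connected total space. Its Euler class $e$ would generate $H^2(U,\mathbb Z)$. A real representation of the circle with weights $k_i$ gives a bundle with first Pontryagin class $(\sum k_i^2)e^2$. This is nonzero unless the representation is trivial, which contradicts Theorem 4.2.2 (a). ∎

### 4.3. Examples.

**Example 4.3.1** (The Hopf fibration over $S^2$). Let $G=H\ne\{1\}$ be compact and 1-connected, with maximal torus $T$ and open Weyl chamber $C\subset\mathfrak t^*$. Let $U$ be the set of regular elements of $\mathfrak h^*$.

The tensor $\Lambda_0^l$ is the canonical symplectic Poisson structure of $H\times\mathfrak h^*$. Left translations are Hamiltonian, with momentum map $(h,q)\mapsto h\cdot q$. By the cross-section theorem [GS], the inverse image $S\simeq H\times C$ of $C$ is a symplectic submanifold. It is a principal $T$-bundle over $U$ through $\mu(h,q)=q$.

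The fields $\widehat Z^l$ preserve $h\cdot q$. They are therefore tangent to $S$, and they are the Hamiltonian fields of the functions $\mu^*f_Z$ on $S$. So Proposition 4.1.1 applies, with $L=T$ and $F(h,q)=h$. The resulting $r$-matrix is of the known type obtained by inverting the Kirillov form; compare [X2].

We conclude that $Q\to U$ is homotopy equivalent to $H\to T\backslash H$. It has no section, since $H$ is simply connected and $T$ is not. For $H=SU(2)$ we have $U=\mathbb R^3\setminus\{0\}$, and we obtain the Hopf fibration $S^3\to S^2$.

Here $U$ deforms into any of its orbits, because $C$ is convex, and condition (i) of Theorem 3.2.2 holds. Condition (ii) fails, because $\mathfrak g'$ is solvable and $\mathfrak h$ is semisimple.

**Example 4.3.2** (Central $\mathfrak h$ over a highly connected base). Let $n\ge3$ and $U=\mathbb R^n\setminus\{0\}$. Let $K_n\subset GL_n^+$ be the connected subgroup of matrices with first row $(1,0,\dots,0)$. We apply Lemma 4.1.2 to the following data.

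- $\widehat V$ is the space of $(n+1)\times n$ matrices, with $V$ given by the first $n$ rows and $V'$ by the last row.
- $G_0=K_{n+1}$ acts by left multiplication, and $\lambda$ takes the first row.
- $\phi:O\to GL_n^+\subset V$ is the universal covering group, and $\mu=\lambda\circ\phi$.
- $K=\phi^{-1}(K_n)$ acts on $\widehat V$ through $k\mapsto diag(\phi(k),1)$.

Then $m_y=\lambda$ for all $y$, and $\lambda\circ g=\lambda$ for all $g\in G_0$. In particular, $\mathfrak h$ is central in $\mathfrak g$.

The inclusion $\mathbb R^n\setminus\{0\}\subset\mathbb R^{n+1}\setminus\{0\}$ is null-homotopic. So there is a smooth map $c:U\to GL^+_{n+1}$ such that $c(q)$ has first row $(q,0)$. The map
$$f(y)=diag(\phi(y),1)\;c(\mu(y))^{-1}$$
takes values in $G_0$ and satisfies (4.1.1). We obtain a solution of (CDYBE) with $N\backslash Q\simeq O$.

Since $N$ is contractible and $U$ is simply connected, $Q$ has a section if and only if the first row map $GL_n^+\to U$ has one. This happens exactly when $S^{n-1}$ is parallelizable. By the theorem of Bott–Milnor and Kervaire [BM, K], *$X^*$ is a trivial Lie groupoid if and only if $n=4$ or $n=8$.*

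The base is $(n-2)$-connected. As $\mathfrak h$ is abelian, we may translate it so that it contains $0$. Thus no finite degree of connectivity can replace contractibility in [LP, Thm. 3.2.4] or in the criterion of [P]. The example also shows that (3.3.1) cannot be weakened to the existence of a reductive decomposition.

**Remark 4.3.3.** Theorem 4.2.2 replaces $M$ by a vector bundle over it, so it does not list the bundles which occur over one prescribed open set $U$. Also, outside the hypotheses of Theorems 3.2.2 and 3.3.1, our only general criterion for a dynamical dual is Lemma 3.2.1.
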